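\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
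\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bDel}{\bm{\Delta}}
\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vphi}{\bm{\phi}}
\newcommand{\vpi}{\bm{\pi}}
\newcommand{\vz}{\bm{\zeta}}
\newcommand{\kf}[1]{\|#1\|_{(k)}}
\newcommand{\frob}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\spec}[1]{\|#1\|_{\mathrm{s}}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\Nace}{N_{\mathrm{ACE}}}

\begin{document}
\title{On the Optimal Sample Complexity of HGR Maximal Correlation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
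\maketitle

\begin{abstract}
The Hirschfeld--Gebelein--R\'enyi (HGR) maximal correlation functions are commonly learned by the alternating conditional expectation (ACE) algorithm. Huang and Xu computed the error exponent of this algorithm and bounded its sample complexity for errors below an unspecified, distribution-dependent threshold. In this paper, we determine the worst-case sample complexity up to absolute constants, both for ACE and for the best learning rule. The results are non-asymptotic, need neither a spectral gap nor known marginals, and are tight for feature dimensions up to about half the size of the smaller alphabet. If both marginals are bounded below, then ACE is minimax optimal. If only the marginal of the variable whose features are sought is bounded below, then ACE needs a number of samples linear in the size of the other alphabet. In that case an explicit correction saves a logarithmic factor, and no rule saves more. Finally, for a fixed distribution with a spectral gap, we find the exact leading constant of the sample complexity of ACE, uniformly in the confidence level.
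\end{abstract}

\section{Introduction}

A basic task in machine learning is to find a few features of a variable $X$ that retain most of its dependence on another variable $Y$. For finite alphabets $\cX$ and $\cY$, a natural criterion is the $k$-dimensional Hirschfeld--Gebelein--R\'enyi (HGR) maximal correlation \cite{Renyi,HMWZ}
\begin{align*}
\rho_k(X;Y)=\max_{f,g}\ \E\bigl[f^\T(X)g(Y)\bigr],
\end{align*}
where $f(X),g(Y)\in\mathbb{R}^k$ have zero mean and identity covariance. The maximizers are the \emph{maximal correlation functions}, and they are usually estimated from samples by the alternating conditional expectation (ACE) algorithm \cite{BF}. Huang and Xu \cite{HX} asked how many samples make the resulting loss of H-score at most $\eps$ with probability $1-\delta$. They computed the error exponent for a fixed distribution, and deduced a sufficient sample size for all $\eps$ below a threshold depending on that distribution. Non-asymptotic upper bounds appear in \cite{MWZ,HMWZ}, under the assumption that both marginals are known and bounded below. To our knowledge, matching lower bounds, and the question whether ACE is optimal, have remained open.

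In this paper, we answer these questions. Write $d=|\cX|$, $m=|\cY|$, $r=\min\{d,m\}$ and $t=\log(1/\delta)$, and suppose that every symbol of $\cX$ has probability at least $p$. In the range of parameters given in Theorem~\ref{thm:main}, the worst-case sample complexities of ACE and of the best rule have the orders
\begin{align*}
\frac{k\bigl(k\log\frac{er}{k}+t\bigr)}{p\eps^2}+\frac{m}{p\eps}
\qquad\text{and}\qquad
\frac{k\bigl(k\log\frac{er}{k}+t\bigr)}{p\eps^2}+\frac{m}{p\eps\log\bigl(2+\frac{m}{k+t}\bigr)},
\end{align*}
respectively. If the symbols of $\cY$ also have probability at least $p$, then both second terms disappear. Without that assumption, and with the other parameters fixed, ACE needs order $m$ samples, whereas order $m/\log m$ is necessary and sufficient. Such logarithmic gains are known for scalar functionals like the entropy \cite{VV,WY,JVHW}, and we borrow the methods of polynomial approximation and moment matching from that literature.

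In addition, we return to the setting of \cite{HX}, where the distribution is fixed and $\eps$ tends to zero. There we replace the upper bound of \cite[Theorem~2]{HX} by an asymptotic equality that holds uniformly in $\delta$.

Section~\ref{sec:pf} states the problem, and Section~\ref{sec:tools} collects two matrix estimates. The worst-case sample complexity is established in Section~\ref{sec:main}, and a fixed distribution is treated in Section~\ref{sec:fixed}. The longer proofs are in the appendices.

\section{Problem Formulation}\label{sec:pf}

We first recall the spectral description of the problem \cite[Section~II]{HX}. Let $\bD=\diag(P_X)$, and let $\vu$ and $\vv$ have entries $\sqrt{P_X(x)}$ and $\sqrt{P_Y(y)}$. Define $\bB\in\mathbb{R}^{m\times d}$ by
\begin{align*}
B(y,x)=\frac{P_{XY}(x,y)}{\sqrt{P_X(x)P_Y(y)}}.
\end{align*}
Throughout, $0/0=0$, and inverses of singular diagonal matrices are pseudo-inverses. The matrix $\bB$ has spectral norm $1$, with $\bB\vu=\vv$ and $\bB^\T\vv=\vu$. The canonical dependence matrix is $\tilde\bB=\bB-\vv\vu^\T$. We denote its singular values by $\sigma_1\ge\dots\ge\sigma_d$, padded with zeros, and its right singular vectors by $\vphi_i$. The maximal correlation functions of $X$ are $\bD^{-1/2}\vphi_1,\dots,\bD^{-1/2}\vphi_k$, where $1\le k<r$. We work with
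\begin{align*}
\bK=\bB^\T\bB,\qquad \bA=\tilde\bB^\T\tilde\bB=\bK-\vu\vu^\T,
\end{align*}
which satisfy $0\preceq\bA\preceq\bK\preceq\bI$ and $\tr\bK\le r$.

A \emph{learning rule}, possibly randomized, maps $n$ i.i.d. samples $(X_i,Y_i)$ to a $d\times k$ matrix $\bPhi$ with orthonormal columns. As in \cite{HX}, its error is
\begin{align*}
\cL(\bPhi)=\sum_{i=1}^k\sigma_i^2-\frob{\tilde\bB\bPhi}^2\in[0,k].
\end{align*}
A hat marks an object computed from the empirical distribution. The ACE algorithm returns top $k$ eigenvectors $\hat\bPhi$ of $\hat\bA$, and our results hold however ties are broken.

\begin{definition}
The sample complexity of a rule over a class $\cP$ is the least $N$ such that $\P\{\cL(\bPhi)>\eps\}\le\delta$ for all $n\ge N$ and all $P_{XY}\in\cP$. We write $\Nace(\cP)$ for its value for ACE, and $N^*(\cP)$ for its minimum over all rules.
\end{definition}

The classes of interest are
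\begin{align*}
\cP_X(p)=\{P_{XY}\colon \min_xP_X(x)\ge p\},\qquad
\cP_{XY}(p)=\{P_{XY}\in\cP_X(p)\colon \min_yP_Y(y)\ge p\}.
\end{align*}
A condition on $P_X$ is unavoidable, since our lower bounds diverge as $p\to0$.

We write $\spec{\cdot}$, $\frob{\cdot}$ and $\nuc{\cdot}$ for the spectral, Frobenius and nuclear norms. The Ky Fan norm $\kf{\cdot}$ is the sum of the $k$ largest singular values. It satisfies $\kf{\bZ}\le\min\{\nuc{\bZ},\sqrt k\frob{\bZ}\}$ and $\kf{\bS\bZ\bS'}\le\spec{\bS}\kf{\bZ}\spec{\bS'}$. The letters $c$ and $C$, and the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$, are positive absolute constants. Logarithms are natural, and
\begin{align*}
t=\log\frac1\delta,\qquad T=k\log\frac{er}{k}+t .
\end{align*}
An event holds \emph{with high probability} if it fails with probability at most $Ce^{-t}$.

\section{The Perturbation and Concentration Analyses}\label{sec:tools}

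Taylor expansions of eigenvectors are not uniform over distributions, so we use the following inequality instead. It tolerates an arbitrarily large perturbation of small rank, which will account for symbols that occur too seldom in the sample.

\begin{lemma}\label{lem:perturb}
Let $\bDel$ and $\bLam$ be symmetric, and let $\bPhi$ consist of top $k$ eigenvectors of $\bA+\bDel+\bLam$. Then
\begin{align*}
\cL(\bPhi)\le2\kf{\bDel}+2\rank\bLam .
\end{align*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:perturb}.
\end{proof}

The next lemma bounds the Ky Fan norm of an average of rank-one matrices. Passing through the spectral norm would lose a factor $k$ in front of $t$.

\begin{lemma}\label{lem:kf}
Let $(\va_i,\vb_i)$ be i.i.d. copies of a pair $(\va,\vb)$ of random vectors, each of dimension at least $k$, such that
\begin{align*}
\|\va\|^2,\|\vb\|^2\le\frac1p,\qquad \E\va\va^\T\preceq\bI,\qquad\E\vb\vb^\T\preceq\bI,\qquad\min\{\E\|\va\|^2,\E\|\vb\|^2\}\le r .
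\end{align*}
If $np\ge4T/k$, then with high probability
\begin{align*}
\Bigl\|\frac1n\sum_{i=1}^n\va_i\vb_i^\T-\E\va\vb^\T\Bigr\|_{(k)}\lesssim\sqrt{\frac{kT}{np}} .
\end{align*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:kf}.
\end{proof}

\section{The Worst-Case Sample Complexity}\label{sec:main}

To state the main result, we define
\begin{align}\label{eq:ell}
\ell=\Bigl\lceil\frac12\log\Bigl(2+\frac{m}{k+t}\Bigr)\Bigr\rceil .
\end{align}

\begin{theorem}\label{thm:main}
For all $1\le k<r$, $p>0$, $\eps\in(0,k]$ and $\delta\in(0,1/2]$,
\begin{align}
N^*(\cP_{XY}(p))\le\Nace(\cP_{XY}(p))&\lesssim\frac{kT}{p\eps^2},\label{eq:a}\\
\Nace(\cP_X(p))&\lesssim\frac{kT}{p\eps^2}+\frac{m}{p\eps},\label{eq:b}\\
N^*(\cP_X(p))&\lesssim\frac{kT}{p\eps^2}+\frac{m}{p\eps\ell}.\label{eq:c}
\end{align}
Conversely, there is an absolute constant $c_0>0$ such that, if
\begin{align}\label{eq:range}
2k+4\le r,\qquad\eps\le c_0k,\qquad\delta\le c_0,\qquad p\le\frac1{4d},
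\end{align}
then the two sides of \eqref{eq:b}, and those of \eqref{eq:c}, agree up to absolute constants. If also $p\le1/(2m)$, then so do all three quantities in \eqref{eq:a}.
\end{theorem}

\begin{remark}
For $\cP_{XY}(p)$ with known marginals, the tail bounds in \cite[Eqs.~(196) and (201) of the arXiv version]{HMWZ} give sufficient sample sizes of the orders
\begin{align*}
\frac{k^2(\log(d+m)+t)}{p\eps^2}\qquad\text{and}\qquad\frac{kt}{p^2\eps^2};
\end{align*}
see also \cite{MWZ}. Since $k\log(er/k)\le r\le1/p$, the bound \eqref{eq:a} improves on both, and it does not require the marginals. For example, if $d=m$ and $k\asymp t\asymp1/p\asymp d$, the gain over either bound is a factor of order $d$.
\end{remark}

\begin{remark}
We do not determine the optimal rate for $2k+4>r$. Some restriction on $k$ is needed in the converse. Indeed, for $k=d-1$ the orthogonal complement of $\hat\vu$ has error $\hat\vu^\T\bA\hat\vu\le\|\hat\vu-\vu\|^2$, whose mean is at most $d/n$ for every $p$ and $m$.
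\end{remark}

The next three subsections prove Theorem~\ref{thm:main}.

\subsection{The Upper Bounds for the ACE Algorithm}

Let $P_{XY}\in\cP_X(p)$. Let $\vn_y\in\mathbb{R}^d$ list the counts $n_{xy}$ of the pairs $(x,y)$, and put $n_y=\sum_xn_{xy}$, $\vpi_y=P_{X|Y}(\cdot|y)$ and $\hat\vpi_y=\vn_y/n_y$. Then $\hat\bK=\hat\bD^{-1/2}\hat\bM\hat\bD^{-1/2}$, where
\begin{align*}
\hat\bM=\frac1n\sum_yn_y\hat\vpi_y\hat\vpi_y^\T .
\end{align*}
With $\vz_y=\sqrt{n_y}(\hat\vpi_y-\vpi_y)$, this matrix splits exactly into a linear and a quadratic part:
\begin{align}\label{eq:split}
\hat\bM=\bM_0+\frac1n\sum_y\vz_y\vz_y^\T,\qquad
\bM_0=\frac1n\sum_y\bigl(\vn_y\vpi_y^\T+\vpi_y\vn_y^\T-n_y\vpi_y\vpi_y^\T\bigr).
\end{align}
Given $n_y\ge1$, we have $\E\|\vz_y\|^2\le1$, and changing one of the $n_y$ observations changes $\|\vz_y\|$ by at most $\sqrt{2/n_y}$. McDiarmid's inequality gives $\P\{\|\vz_y\|>1+z\mid n_y\}\le e^{-z^2}$, and hence
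\begin{align}\label{eq:zeta}
\E\bigl[\exp(\|\vz_y\|^2/4)\bigm|n_y\bigr]\le2\sqrt e\le4 .
\end{align}

Our sample sizes allow $np$ to be much smaller than $\log d$, so $\hat\bD$ need not be comparable to $\bD$. Atypical rows are a known obstacle in the spectral analysis of sparse count matrices; see, e.g., \cite{JO}. We measure their effect as follows.

\begin{definition}
The set of undersampled symbols is $\cU=\{x\colon\hat P_X(x)<P_X(x)/4\}$. For an integer $J\ge1$, let
\begin{align*}
\Theta_J=\sum_{x\in\cU}\min\{1,Jw_x\},\qquad\text{where } w_x=\sum_y\hat\pi_y(x).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:under}
If $np\ge8\log(eJr/k)$, then $\Theta_J\lesssim(k+t)/(np)$ with high probability.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:under}.
\end{proof}

The weights $w_x$ are relevant because $0\preceq\hat\bK\preceq\bI$ implies
\begin{align}\label{eq:rows}
\sum_{x'}\hat K(x,x')^2\le\hat K(x,x)=\sum_y\hat B(y,x)^2=\sum_y\hat P_{Y|X}(y|x)\hat\pi_y(x)\le\min\{1,w_x\}.
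\end{align}
The following reduction covers both ACE and its correction.

\begin{proposition}\label{prop:reduce}
Let $\bar\bM$ be a random symmetric matrix with $|\bar\bM|\le\sqrt J\,\hat\bM$ entrywise, and let $\bPhi$ consist of top $k$ eigenvectors of $\hat\bD^{-1/2}\bar\bM\hat\bD^{-1/2}-\hat\vu\hat\vu^\T$. If $np\ge8(T/k+\log J)$, then with high probability
\begin{align*}
\cL(\bPhi)\lesssim\sqrt{\frac{kT}{np}}+\frac1p\kf{\bar\bM-\bM_0}.
\end{align*}
\end{proposition}

\begin{proof}
Define the diagonal matrices
\begin{align}\label{eq:SR}
\bD_1=\max\{\hat\bD,\bD/4\},\qquad\bS=\bD^{1/2}\bD_1^{-1/2},\qquad\bR=\hat\bD\bD^{-1}-\bI .
\end{align}
Then $\spec{\bS}\le2$. Also $|\bS-\bI|\le2|\bR|$ entrywise, because $|\max\{z,1/4\}^{-1/2}-1|\le2|z-1|$ for $z\ge0$.

Let $\va=\bD^{-1/2}\bm e_X$ and $\vb=\bD^{-1/2}\vpi_Y$, where $\bm e_x$ is a coordinate vector. Both have squared norm at most $1/p$, and $\E\va\va^\T=\bI$, $\E\va\vb^\T=\E\vb\vb^\T=\bK$. With $\bK_0=\bD^{-1/2}\bM_0\bD^{-1/2}$, we have
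\begin{align*}
\bK_0=\frac1n\sum_i(\va_i\vb_i^\T+\vb_i\va_i^\T-\vb_i\vb_i^\T),\qquad\bR\bK=\frac1n\sum_i\va_i(\bK\va_i)^\T-\bK .
\end{align*}
Lemma~\ref{lem:kf} applies to $(\va,\vb)$, $(\vb,\vb)$ and $(\va,\bK\va)$. Thus $\kf{\bK_0-\bK}+\kf{\bR\bK}\lesssim\sqrt{kT/(np)}$ with high probability.

The matrix $\bK_1=\bD_1^{-1/2}\bar\bM\bD_1^{-1/2}$ satisfies
\begin{align*}
\bK_1-\bK=\bS(\bK_0-\bK)\bS+(\bS-\bI)\bK\bS+\bK(\bS-\bI)+\bD_1^{-1/2}(\bar\bM-\bM_0)\bD_1^{-1/2},
\end{align*}
and therefore
\begin{align*}
\kf{\bK_1-\bK}\le4\kf{\bK_0-\bK}+6\kf{\bR\bK}+\frac4p\kf{\bar\bM-\bM_0}.
\end{align*}
Since $\bK\vu=\vu$, we also have
\begin{align}\label{eq:center}
\nuc{\hat\vu\hat\vu^\T-\vu\vu^\T}\le2\|\hat\vu-\vu\|\le2\|\bR\vu\|\le2\kf{\bR\bK}.
\end{align}

It remains to treat $\mathbf{E}=\hat\bD^{-1/2}\bar\bM\hat\bD^{-1/2}-\bK_1$. This matrix vanishes outside the rows and columns in $\cU$, and $|\mathbf{E}|\le\sqrt J\,\hat\bK$ entrywise. Let $\bLam$ keep the entries of $\mathbf{E}$ whose row or column is some $x\in\cU$ with $Jw_x>1$. Then $\rank\bLam\le2\Theta_J$, and \eqref{eq:rows} gives $\frob{\mathbf{E}-\bLam}^2\le2\Theta_J$. We apply Lemma~\ref{lem:perturb} with
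\begin{align*}
\bDel=(\bK_1-\bK)+(\mathbf{E}-\bLam)+(\vu\vu^\T-\hat\vu\hat\vu^\T).
\end{align*}
The claim follows, since $\sqrt{k\Theta_J}+\Theta_J\lesssim\sqrt{kT/(np)}$ by Lemma~\ref{lem:under} and $np\ge T/k$.
\end{proof}

When $P_Y$ is also bounded below, the two variables can be treated symmetrically, and no quadratic term is needed.

\begin{lemma}\label{lem:two}
If $P_{XY}\in\cP_{XY}(p)$ and $np\ge8T/k$, then $\cL(\hat\bPhi)\lesssim\sqrt{kT/(np)}$ with high probability.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:a} and \eqref{eq:b}]
Since $t\ge\log2$, we may apply each estimate with $t+C$ in place of $t$. This reduces the failure probability to $\delta$ and changes the bounds only by constant factors. Moreover, $n\ge CkT/(p\eps^2)$ and $\eps\le k$ imply $np\ge CT/\eps\ge CT/k$. Hence \eqref{eq:a} follows from Lemma~\ref{lem:two}.

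The vectors $\vz_y$ are independent given $Y_1,\dots,Y_n$. By \eqref{eq:zeta} and Markov's inequality, $\sum_y\|\vz_y\|^2\le6m+4t$ with high probability. Proposition~\ref{prop:reduce} with $\bar\bM=\hat\bM$ and $J=1$, together with \eqref{eq:split}, gives
\begin{align*}
\cL(\hat\bPhi)\lesssim\sqrt{\frac{kT}{np}}+\frac{m+t}{np},
\end{align*}
which proves \eqref{eq:b}.
\end{proof}

\subsection{The Corrected ACE Algorithm}

The term $m/(np)$ is the bias of the quadratic part of \eqref{eq:split}. When $n_y\ge2$, the matrix
\begin{align*}
\bU_y=\frac{\vn_y\vn_y^\T-\diag(\vn_y)}{n_y(n_y-1)}
\end{align*}
is a conditionally unbiased estimate of $\vpi_y\vpi_y^\T$. No such estimate exists when $n_y=1$. We compensate by reweighting the symbols seen between $2$ and $\ell$ times.

\begin{definition}
Let $h(0)=0$ and $h(j)=(-1)^{j-1}\binom{\ell}{j}/\ell$ for $j\ge1$, and set
\begin{align*}
\check\bM=\frac1n\sum_{y\colon n_y\ge2}\bigl(n_y-h(n_y)\bigr)\bU_y .
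\end{align*}
The \emph{corrected ACE algorithm} returns top $k$ eigenvectors $\check\bPhi$ of $\hat\bD^{-1/2}\check\bM\hat\bD^{-1/2}-\hat\vu\hat\vu^\T$.
\end{definition}

This rule does not use $p$ or $\eps$. Its weights are chosen so that the bias is expressed by a Laguerre polynomial, a device that also appears in the estimation of unseen species \cite{OSW}.

\begin{lemma}\label{lem:corr}
For any integer $\ell\ge1$, with high probability
\begin{align*}
n\kf{\check\bM-\bM_0}\lesssim\frac m\ell+2^\ell\bigl(\sqrt{m(k+t)}+t\bigr).
\end{align*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:corr}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:c}]
We have $|h(j)|=\binom{\ell-1}{j-1}/j\le2^{\ell-1}$ for $j\ge1$, and $0\le\bU_y\le2\hat\vpi_y\hat\vpi_y^\T$ entrywise. Thus $|\check\bM|\le2^{\ell+1}\hat\bM$, and we may take $J=4^{\ell+1}$ in Proposition~\ref{prop:reduce}.

Let $n$ exceed a large multiple of the right side of \eqref{eq:c}. Then $np$ exceeds a large multiple of $T/k+m/(k\ell)$. Since $\ell^2\lesssim1+m/k$ by \eqref{eq:ell}, the condition $np\ge8(T/k+\log J)$ holds. With $z=m/(k+t)$, we have $2^\ell\le2(2+z)^{0.35}$, so
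\begin{align*}
2^\ell\bigl(\sqrt{m(k+t)}+t\bigr)\lesssim(k+t)(2+z)^{0.85}\lesssim\frac m\ell+k+t .
\end{align*}
Therefore, with high probability,
\begin{align*}
\cL(\check\bPhi)\lesssim\sqrt{\frac{kT}{np}}+\frac{m/\ell+k+t}{np}.
\end{align*}
Replacing $t$ by $t+C$ as before, with $\ell$ unchanged, proves \eqref{eq:c}.
\end{proof}

\subsection{The Lower Bounds}

All three lower bounds use one family of distributions. Write $\cX=\{0\}\cup[s]\cup\cX_*$ as a disjoint union, where $[s]=\{1,\dots,s\}$, and fix a symbol $y_*\in\cY$. We say that $x$ and $y$ are \emph{adjacent} if $P_{XY}(x,y)>0$.

\begin{definition}
A distribution is a \emph{star} if $P_X(0)\ge1/2$, each $y$ is adjacent to at most one $j\in[s]$, the symbol $y_*$ is adjacent to no $j\in[s]$, and no symbol of $\cX_*$ is adjacent to any $y\ne y_*$. Its parameters are
\begin{align*}
\theta_j=\sum_yB(y,j)^2\quad(j\in[s]),\qquad\theta_*=\frac{P_X(\cX_*)}{P_Y(y_*)}.
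\end{align*}
We say that $\bPhi$ \emph{selects} a set $S\subset[s]$ if $\sum_{j\in S}(\bPhi\bPhi^\T)_{jj}\ge7k/8$.
\end{definition}

For a star, accurate features must locate the largest parameters.

\begin{lemma}\label{lem:star}
Let $\theta\in[1/4,3/4]$, $0<\gamma\le1/96$, and $S\subset[s]$ with $|S|=k+1$. Suppose that a star satisfies $\theta_*\le\theta$ and
\begin{align}\label{eq:close}
\sum_{j=1}^s\bigl|\theta_j-\theta-\gamma1_S(j)\bigr|\le\frac{\gamma k}{64}.
\end{align}
Then every $\bPhi$ with $\cL(\bPhi)\le\gamma k/32$ selects $S$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:star}.
\end{proof}

\begin{lemma}\label{lem:test}
There is an absolute constant $c_1>0$ with the following property. Let $s\ge2k+2$ and $\delta<1/144$. Let $\Q_S$ be laws indexed by the $(k+1)$-subsets of $[s]$, with
\begin{align*}
D(\Q_S\|\Q_{S'})\le c_1\bigl(k\log(es/k)+t\bigr)\quad\text{for all }S,S'.
\end{align*}
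Then no randomized procedure selects $S$ with $\Q_S$-probability at least $1-3\delta$ for every $S$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:test}.
\end{proof}

These lemmas yield the following bounds.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:range}, and let $C_0$ be a sufficiently large absolute constant.
\begin{enumerate}
\item[(i)] $N^*(\cP_X(p))\gtrsim kT/(p\eps^2)$. The same holds for $\cP_{XY}(p)$ if $p\le1/(2m)$.
\item[(ii)] If $m\eps\ge C_0k^2$, then $\Nace(\cP_X(p))\gtrsim m/(p\eps)$.
\item[(iii)] If $m\ge C_0(k+t)$, then $N^*(\cP_X(p))\gtrsim m/(p\eps\ell)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Part (i) gives the first term of each bound. If the hypothesis of (ii) fails, then $m/\eps\le C_0k^2/\eps^2\le C_0kT/\eps^2$. If the hypothesis of (iii) fails, then $m/(\eps\ell)\le C_0T/\eps\le C_0kT/\eps^2$. Hence each second term is either supplied by (ii) or (iii), or dominated by the first term.
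\end{proof}

The distributions used for (i) share the same $P_X$. Thus the unlabeled samples considered in \cite[Section~V]{HX} cannot reduce the order of the term $kT/(p\eps^2)$, however many are available.

\section{The Sample Complexity for a Fixed Distribution}\label{sec:fixed}

Now fix $P=P_{XY}$ with positive marginals and $\sigma_k>\sigma_{k+1}$, and write $N_P(\eps,\delta)=\Nace(\{P\})$. A distribution $Q$ on the support of $P$ corresponds to the vector $\bGam=(Q-P)/\sqrt P$, which is orthogonal to $\sqrt P$.

\begin{definition}
For $\bGam\perp\sqrt P$, let $\dot\bA$ be the derivative of $\bA$ along $P+\eta\sqrt P\,\bGam$ at $\eta=0$. The symmetric matrix $\bG_k$ is defined by $\bG_k\sqrt P=0$ and
\begin{align}\label{eq:G}
\bGam^\T\bG_k\bGam=\sum_{i\le k<j}\frac{(\vphi_i^\T\dot\bA\vphi_j)^2}{\sigma_i^2-\sigma_j^2}.
\end{align}
Let $\alpha_k=\spec{\bG_k}$ and $\tau_k=\tr\bG_k$. Let $q_k(\delta)$ be the $(1-\delta)$-quantile of $\bm g^\T\bG_k\bm g$, where $\bm g$ is a standard Gaussian vector.
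\end{definition}

Up to zero rows and columns, $\bG_k$ is the matrix of \cite[Definition~1]{HX}. Theorems~1 and~2 of \cite{HX} state that the error exponent is $1/(2\alpha_k)$, and that for small $\eps$ it suffices to take
\begin{align}\label{eq:HX}
n>\frac{4\alpha_k}{\eps}\Bigl(dm\log\frac{24\alpha_kdm}{\eps}+t\Bigr).
\end{align}
The exact answer is as follows.

\begin{theorem}\label{thm:fixed}
We have
\begin{align}\label{eq:exact}
\lim_{\eps\to0^+}\ \sup_{0<\delta\le1/2}\left|\frac{\eps N_P(\eps,\delta)}{q_k(\delta)}-1\right|=0 .
\end{align}
Moreover, for all $\delta\in(0,1/2]$,
\begin{align}\label{eq:quant}
\tau_k+\alpha_kt\lesssim q_k(\delta)\le\tau_k+2\sqrt{\alpha_k\tau_kt}+2\alpha_kt .
\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:fixed}.
\end{proof}

\begin{remark}
By \eqref{eq:G}, $\rank\bG_k\le k(d-k)$. Thus Theorem~\ref{thm:fixed} removes the logarithm in \eqref{eq:HX} and replaces $dm$ by $\tau_k/\alpha_k\le k(d-k)$. As $\delta\to0$, it also replaces $4\alpha_kt$ by the sharp value $2\alpha_kt$. The proof combines the local expansion of \cite{HX} with classical limit theorems. For principal component analysis, the analogous limit law and quantile bounds are in \cite{RW,EEM}.
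\end{remark}

\appendices

\section{Proof of Lemma~\ref{lem:perturb}}\label{app:perturb}

Let $\rho=\rank\bLam$ and $\bar\bA=\bA+\bDel+\bLam$, and list eigenvalues in decreasing order. Since $\cL\le k$, we may assume $2\rho<k$. The span of the leading $k-\rho$ columns of $\bPhi$ contains a $(k-2\rho)$-dimensional subspace of $\ker\bLam$. Let $\bPi$ be the orthogonal projection onto it. As $\bA\succeq0$,
\begin{align*}
\tr(\bPhi^\T\bA\bPhi)\ge\tr(\bPi\bA)=\tr(\bPi\bar\bA)-\tr(\bPi\bDel)\ge\sum_{i=\rho+1}^{k-\rho}\lambda_i(\bar\bA)-\kf{\bDel}.
\end{align*}
Weyl's inequality gives $\lambda_i(\bar\bA)\ge\lambda_{i+\rho}(\bA+\bDel)$. By Lidskii's inequality, adding $\bDel$ changes a sum of at most $k$ eigenvalues with prescribed indices by at most $\kf{\bDel}$ \cite[Chapter~III]{Bhatia}. The right side is therefore at least $\sum_{i=2\rho+1}^k\sigma_i^2-2\kf{\bDel}$. The lemma follows because $\sigma_i\le1$.

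\section{Proof of Lemma~\ref{lem:kf}}\label{app:kf}

Let $\bZ$ be the centered average. To bound $\E\kf{\bZ}$, we adapt the intrinsic dimension argument of \cite{Minsker}. Put
\begin{align*}
\bZ_i=\frac1n(\va_i\vb_i^\T-\E\va\vb^\T),\qquad\bH_i=\begin{bmatrix}0&\bZ_i\\\bZ_i^\T&0\end{bmatrix},\qquad\bV=\sum_i\E\bH_i^2 .
\end{align*}
Then $\spec{\bH_i}\le2/(np)$. The matrix $\bV$ is block diagonal, with blocks dominated by $\E[\|\vb\|^2\va\va^\T]/n$ and $\E[\|\va\|^2\vb\vb^\T]/n$. Hence $\spec{\bV}\le1/(np)$ and $\tr\bV\le2r/(np)$.

Let $\eta=\sqrt{np\log(er/k)}\le np/2$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\log\E e^{\eta\bH_i}\preceq\eta^2\E\bH_i^2$. By \cite[Lemma~3.4]{Tropp},
\begin{align*}
\E\tr\exp\Bigl(\eta\sum_i\bH_i\Bigr)\le\tr\exp\Bigl(\sum_i\log\E e^{\eta\bH_i}\Bigr)\le\tr e^{\eta^2\bV}.
\end{align*}
The nonzero eigenvalues of $\sum_i\bH_i$ are $\pm s_j$, where $s_j$ are the nonzero singular values of $\bZ$. Subtracting the dimension and using convexity on each side gives
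\begin{align*}
2k\Bigl(\cosh\frac{\eta\E\kf{\bZ}}{k}-1\Bigr)\le2\E\sum_j(\cosh\eta s_j-1)\le\tr(e^{\eta^2\bV}-\bI)\le2r\bigl(e^{\eta^2/(np)}-1\bigr).
\end{align*}
As $r\ge k$, we obtain $\eta\E\kf{\bZ}/k\le\log(2r/k)+\eta^2/(np)$. Thus $\E\kf{\bZ}\le2k\sqrt{\log(er/k)/(np)}$.

Next, $\kf{\bZ}$ is the supremum of $\tr(\bG^\T\bZ)$ over $\spec{\bG}\le1$ and $\nuc{\bG}\le k$. For such $\bG$,
\begin{align*}
|\va^\T\bG\vb|\le\frac1p,\qquad\E(\va^\T\bG\vb)^2\le\frac{\E\|\bG\vb\|^2}{p}\le\frac{\frob{\bG}^2}{p}\le\frac kp .
\end{align*}
We use Talagrand's inequality in the form of \cite{Bousquet}. If $F$ is the supremum of a separable family of centered empirical averages of functions bounded by $\beta$ with variances at most $\nu$, then $F\le2\E F+C(\sqrt{\nu t/n}+\beta t/n)$ with probability at least $1-e^{-t}$. Here this gives
\begin{align*}
\kf{\bZ}\lesssim k\sqrt{\frac{\log(er/k)}{np}}+\sqrt{\frac{kt}{np}}+\frac t{np}\lesssim\sqrt{\frac{kT}{np}} .
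\end{align*}

\section{Proof of Lemma~\ref{lem:under}}\label{app:under}

We generate the sample as follows. Draw $Y_1,\dots,Y_n$ and, independently, an array of independent symbols $X_{y,i}\sim\vpi_y$, for $P_Y(y)>0$ and $i\ge1$. Pair the $i$-th occurrence of $y$ with $X_{y,i}$. Let $\mathcal F$ be the set of symbols in the at most $Jm$ positions with $i\le J$, and let $Z=|\mathcal F\cap\cU|$.

Given all counts, the observed part of each row of the array is in uniformly random order, independently across rows. The conditional probability that $x\notin\mathcal F$ is thus at most $\prod_y(1-\hat\pi_y(x))^J\le e^{-Jw_x}$. Since $1-e^{-z}\ge\frac12\min\{1,z\}$,
\begin{align}\label{eq:ThetaZ}
\Theta_J\le2\,\E[Z\mid\text{counts}].
\end{align}

For a fixed set $S$ of $z\ge1$ symbols, Chernoff's bound gives
\begin{align}\label{eq:chern}
\P\{S\subset\cU\}\le\P\{\hat P_X(S)<P_X(S)/4\}\le e^{-npz/4}.
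\end{align}
Hence $\P\{Z\ge z\}\le\binom dze^{-npz/4}$.

We may also take a union over positions. If $Z\ge z$, then some $z$ positions with $i\le J$ hold distinct undersampled symbols. Fix $z$ positions, and condition on their holding given distinct symbols, which form a set $S$. The conditional array is obtained from an unconditional one by overwriting these positions with members of $S$, and this cannot decrease $\hat P_X(S)$. So \eqref{eq:chern} also holds conditionally, and $\P\{Z\ge z\}\le\binom{Jm}ze^{-npz/4}$.

The smaller of the two binomial coefficients is at most $(eJr/z)^z\le e^k(eJr/k)^z$. By the assumption on $np$, we get $\P\{Z\ge z\}\le e^{k-npz/8}$, and therefore $\E e^{npZ/16}\le1+e^k$. By \eqref{eq:ThetaZ} and Jensen's inequality, $\E e^{np\Theta_J/32}\le1+e^k$. Markov's inequality completes the proof.

\section{Proof of Lemma~\ref{lem:two}}\label{app:two}

Let $\bS_Y$ and $\bR_Y$ be the analogues for $Y$ of the matrices in \eqref{eq:SR}. Put $\va=\bm e_X/\sqrt{P_X(X)}$, $\vc=\bm e_Y/\sqrt{P_Y(Y)}$, $\bB_0=\frac1n\sum_i\vc_i\va_i^\T$ and $\bB_1=\bS_Y\bB_0\bS$. Lemma~\ref{lem:kf}, applied to $(\vc,\va)$, $(\bB\va,\va)$ and $(\vc,\bB^\T\vc)$, shows that with high probability
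\begin{align*}
\kf{\bB_0-\bB}+\kf{\bB\bR}+\kf{\bR_Y\bB}\lesssim\sqrt{kT/(np)}.
\end{align*}
The same bound holds for $\kf{\bB_1-\bB}$, because
\begin{align*}
\bB_1-\bB=\bS_Y(\bB_0-\bB)\bS+(\bS_Y-\bI)\bB\bS+\bB(\bS-\bI).
\end{align*}

The entries of $\hat\bB-\bB_1$ lie between $0$ and those of $\hat\bB$, and they vanish unless the row or the column is undersampled. We apply \eqref{eq:rows} and Lemma~\ref{lem:under} with $J=1$, once to $X$ and once to $Y$. This gives $\frob{\hat\bB-\bB_1}^2\lesssim(k+t)/(np)$, and so $\kf{\hat\bB-\bB}\lesssim\sqrt{kT/(np)}$. Finally, \eqref{eq:center} and $\kf{\bR\bK}\le\kf{\bB\bR}$ yield
\begin{align*}
\kf{\hat\bA-\bA}\le2\kf{\hat\bB-\bB}+2\kf{\bB\bR},
\end{align*}
and Lemma~\ref{lem:perturb} applies with $\bLam=0$.

\section{Proof of Lemma~\ref{lem:corr}}\label{app:corr}

Write $n(\check\bM-\bM_0)=\sum_y\bW_y$, where $\bU_y=0$ for $n_y\le1$ and
\begin{align*}
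\bW_y&=(n_y-h(n_y))\bU_y-\bigl(\vn_y\vpi_y^\T+\vpi_y\vn_y^\T-n_y\vpi_y\vpi_y^\T\bigr)\\
&=(n_y-h(n_y))\bU_y-n_y\hat\vpi_y\hat\vpi_y^\T+\vz_y\vz_y^\T .
\end{align*}
Since $h(0)=0$ and $h(1)=1$, the first expression gives, for every value of $n_y$,
\begin{align}\label{eq:meanW}
\E[\bW_y\mid n_y]=-h(n_y)\vpi_y\vpi_y^\T .
\end{align}
For $n_y\ge2$, we have $\hat\vpi_y\hat\vpi_y^\T-\bU_y=(\diag(\hat\vpi_y)-\hat\vpi_y\hat\vpi_y^\T)/(n_y-1)$, which has nuclear norm at most $1/(n_y-1)$. The second expression therefore gives, again for every $n_y$,
\begin{align}\label{eq:normW}
\nuc{\bW_y}\le2^{\ell+1}+\|\vz_y\|^2 .
\end{align}

\emph{Poisson sampling.} Suppose first that the $n_{xy}$ are independent Poisson variables with means $nP_{XY}(x,y)$. Then the $\bW_y$ are independent, and \eqref{eq:zeta}, \eqref{eq:meanW} and \eqref{eq:normW} remain valid. The Laguerre polynomial $L_\ell(\lambda)=\sum_j\binom\ell j(-\lambda)^j/j!$ satisfies $|L_\ell(\lambda)|\le e^{\lambda/2}$ for $\lambda\ge0$ \cite[Eq.~(7.21.3)]{Szego}. With $\lambda=nP_Y(y)$, it follows that
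\begin{align*}
|\E h(n_y)|=\frac{e^{-\lambda}|1-L_\ell(\lambda)|}{\ell}\le\frac2\ell .
\end{align*}
Let $F=\kf{\sum_{y\in\cY'}\bW_y}$ for a fixed $\cY'\subset\cY$. Bounding the mean of the sum in nuclear norm, and its fluctuation in Frobenius norm, gives
\begin{align*}
\E F\le\frac{2m}{\ell}+\Bigl(k\sum_y\E\frob{\bW_y}^2\Bigr)^{1/2}\lesssim\frac m\ell+2^\ell\sqrt{km}.
\end{align*}
Following Yurinskii's martingale method, we reveal the $\bW_y$ one at a time. By the triangle inequality, the corresponding martingale difference of $F$ is at most $\nuc{\bW_y}+\E\nuc{\bW_y}$ in absolute value. By \eqref{eq:zeta} and \eqref{eq:normW}, it is conditionally sub-exponential with parameter $C2^\ell$. Bernstein's inequality for martingales gives $F\le\E F+C2^\ell(\sqrt{mt}+t)$ with probability at least $1-e^{-t}$.

\emph{Fixed sample size.} Suppose $P_Y(\cY')\le1/2$. The true law of $(\vn_y)_{y\in\cY'}$ has density
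\begin{align*}
\frac{\P\bigl\{\mathrm{Poi}\bigl(n(1-P_Y(\cY'))\bigr)=n-j\bigr\}}{\P\{\mathrm{Poi}(n)=n\}},\qquad j=\sum_{y\in\cY'}n_y,
\end{align*}
with respect to the Poisson law. By Stirling's formula, the numerator is at most $C/\sqrt n$ and the denominator is at least $c/\sqrt n$. So the bound on $F$ holds with high probability under the true law as well.

Ordering $\cY$ and cutting at a median splits it into two sets of mass at most $1/2$ and a single symbol. By \eqref{eq:zeta} and \eqref{eq:normW}, that symbol contributes at most $C(2^\ell+t)$ with high probability. Adding the three parts proves the lemma.

\section{Proof of Lemma~\ref{lem:star}}\label{app:star}

Write $a_j=P_X(j)$ for $0\le j\le s$, and $a_*=P_X(\cX_*)$. For $\vphi\in\mathbb{R}^d$, put
\begin{align*}
\phi(*)=\sum_{x\in\cX_*}\sqrt{\frac{P_X(x)}{a_*}}\,\phi(x),\qquad
\beta=\frac{\phi(0)}{\sqrt{a_0}},\qquad
z_j=\phi(j)-\beta\sqrt{a_j},\qquad
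g=\sum_j\sqrt{a_j}\,z_j .
\end{align*}
Here and below, unrestricted sums run over $j\in[s]\cup\{*\}$. Since $\bA\vu=0$, we may evaluate the quadratic form of $\bA$ at $\vphi-\beta\vu$, whose coordinate $0$ vanishes. The columns of $\bB$ indexed by $[s]$ have disjoint supports that avoid $y_*$, and those indexed by $\cX_*$ are supported on $y_*$. Hence
\begin{align}\label{eq:form}
\vphi^\T\bA\vphi=\sum_j\theta_jz_j^2-g^2 .
\end{align}
This remains valid if some $a_j$ vanish, since then $\theta_j=0$.

Define $\bA_S$ by \eqref{eq:form} with $\theta_j$ replaced by $\theta+\gamma1_S(j)$ for $j\in[s]$. The linear form $z_j$ has squared norm $1+a_j/a_0\le2$, so \eqref{eq:close} gives $\nuc{\bA-\bA_S}\le\gamma k/32$. Let $\bPi'$ project onto a $k$-dimensional space of vectors supported on $S$ and orthogonal to $\vu$. Then $\tr(\bPi'\bA_S)=k(\theta+\gamma)$. For $\bPi=\bPhi\bPhi^\T$, we have $\tr((\bPi'-\bPi)\bA)\le\cL(\bPhi)$ and $\spec{\bPi'-\bPi}\le1$. Therefore
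\begin{align}\label{eq:starlow}
\tr(\bPi\bA_S)\ge k(\theta+\gamma)-\frac{\gamma k}{16}.
\end{align}

Next, let $g_S=\sum_{j\in S}\sqrt{a_j}z_j$. By the Cauchy--Schwarz inequality, $g_S^2\le(P_X(S)+P_X(S)^2/a_0)\|\vphi\|^2\le\|\vphi\|^2$. Moreover,
\begin{align*}
\|\vphi\|^2\ge\sum_jz_j^2+2\beta g+\beta^2,\qquad\sum_{j\in S}\phi(j)^2\ge\sum_{j\in S}z_j^2+2\beta g_S .
\end{align*}
Using $\theta_*\le\theta$ and completing the square twice, we obtain
\begin{align*}
\theta\|\vphi\|^2+\gamma\sum_{j\in S}\phi(j)^2-\vphi^\T\bA_S\vphi
&\ge g^2+2\theta\beta g+\theta\beta^2+2\gamma\beta g_S\\
&\ge-\frac{\gamma^2g_S^2}{\theta(1-\theta)}\ge-6\gamma^2\|\vphi\|^2\ge-\frac\gamma{16}\|\vphi\|^2 .
\end{align*}
Summing over the columns of $\bPhi$ gives $\tr(\bPi\bA_S)\le k\theta+\gamma k/16+\gamma\sum_{j\in S}\Pi_{jj}$. Together with \eqref{eq:starlow}, this shows that $\sum_{j\in S}\Pi_{jj}\ge7k/8$.

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

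The diagonal entries of $\bPhi\bPhi^\T$ lie in $[0,1]$ and sum to $k$. Hence $\bPhi$ cannot select two sets that share fewer than $3k/4$ elements. Suppose that a procedure as in the statement exists. Let $H=k\log(es/k)$, let $C_1$ be a large constant, and choose $c_1$ small in terms of $C_1$. We use two standard testing inequalities \cite[Chapter~2]{Tsybakov}.

If $H\le C_1t$, take disjoint sets $S$ and $S'$. By the Bretagnolle--Huber inequality, the two error probabilities of any test sum to at least $\frac12e^{-D(\Q_S\|\Q_{S'})}$. Thus $6\delta\ge\frac12e^{-t/2}=\frac12\sqrt\delta$, which contradicts $\delta<1/144$.

If $H>C_1t$, form $k+1$ disjoint blocks of size $q=\lfloor s/(k+1)\rfloor\ge2$, and consider the sets with one element in each block. Note that $es/k\le3eq\le q^5$. The fraction of these sets that share at least $3k/4$ elements with a given one is
\begin{align*}
\beta=\P\{\mathrm{Bin}(k+1,1/q)\ge3k/4\}.
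\end{align*}
For $q\ge256$, we have $\beta\le2^{k+1}q^{-3k/4}\le q^{-k/2}$. For $q<256$, we have $C_1<H\le28k$, so $k\ge10$, and Hoeffding's inequality gives $\beta\le e^{-k/16}$. In both cases, a greedy choice yields $M\ge1/\beta\ge e^{H/448}$ sets, no two of which can be selected together. Fano's inequality then gives
\begin{align*}
3\delta\ge1-\frac{2c_1H+\log2}{\log M}\ge\frac12,
\end{align*}
which is again a contradiction.

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

In each part, we exhibit a sample size of the stated order at which the guarantee fails. Entries of distributions that are not specified are zero.

\subsection{Proof of (i)}

Let $s=r-2$ and $\gamma=32\eps/k$, which is at most $1/96$ for small $c_0$. For $|S|=k+1$, put $\theta_j=\frac12+\gamma1_S(j)$. With distinct symbols $y_1,\dots,y_s,y_*$, set
\begin{align*}
P_S(j,y_j)=p,\qquad P_S(0,y_j)=p(\theta_j^{-1}-1),\qquad P_S(x,y_*)=p\ \ (x\in\cX_*),\qquad P_S(0,y_*)=p|\cX_*| .
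\end{align*}
These entries sum to at most $2dp\le1/2$, and the sum does not depend on $S$. Spread the remaining mass uniformly over the pairs $(0,y)$, where $y$ ranges over the $m-s-1\ge1$ unused symbols. Then $P_S$ is a star with parameters $\theta_j$ and $\theta_*=1/2$. It belongs to $\cP_X(p)$, and to $\cP_{XY}(p)$ if $p\le1/(2m)$. By Lemma~\ref{lem:star}, any output with error at most $\eps$ selects $S$.

Two such distributions differ in at most $4k$ entries. Each of these entries is at least $p/2$ and changes by at most $4\gamma p$. Bounding the divergence by the $\chi^2$-divergence gives
\begin{align*}
D(P_S^{\otimes n}\|P_{S'}^{\otimes n})\le128\,nkp\gamma^2\lesssim np\eps^2/k .
\end{align*}
Since $\log(es/k)\asymp\log(er/k)$, Lemma~\ref{lem:test} shows that every rule fails for $n\le ckT/(p\eps^2)$.

\subsection{Proof of (ii)}

Let $s=2k+2$, and split $[s]$ into sets $S$ and $S'$ of size $k+1$. The hypothesis implies $m\ge C_0k$, so $b=\lfloor m/(2s)\rfloor$ is at least $m/(16k)$. Define
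\begin{align*}
n=\Bigl\lfloor\frac{bk}{512p\eps}\Bigr\rfloor\asymp\frac m{p\eps},\qquad\rho=1-\Bigl(1-\frac1n\Bigr)^n\in\Bigl[\frac12,1\Bigr],\qquad\gamma=\frac{b\rho}{8np}.
\end{align*}
Then $32\eps/k\le\gamma\le128\eps/k\le1/96$ and $b/(2n)<p$. Moreover,
\begin{align}\label{eq:snr}
np\gamma^2\ge\frac{b\gamma}{16}\ge\frac{m\eps}{8k^2}\ge\frac{C_0}8 .
\end{align}

For $j\in S$, use one symbol $y_j$ as in part (i), with $\theta_j=\frac12+\gamma$. For $j\in S'$, use $b$ symbols $y$ with $P(j,y)=P(0,y)=1/(2n)$, and one more with $P(j,y)=P(0,y)=p-b/(2n)$, so that $\theta_j=1/2$. Set $P(x,y_*)=p$ for $x\in\cX_*$, and give the remaining mass, which is at least $1/2$, to $(0,y_*)$. This uses at most $m$ symbols of $\cY$ and defines a star in $\cP_X(p)$ with $\theta_*\le1/3$. By Lemma~\ref{lem:star}, an output with error at most $\eps$ must select $S$. We show that ACE selects $S'$ instead.

Let $V_j=\sum_yn_{jy}^2/n_y=n\hat P_X(j)\hat\theta_j$. If $y$ is adjacent to $j$, then $n_{jy}$ is $\mathrm{Bin}(n_y,\theta_j)$ given $n_y$. Hence
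\begin{align*}
\E V_j=np\theta_j+\theta_j(1-\theta_j)\sum_{y\text{ adjacent to }j}\P\{n_y\ge1\},
\end{align*}
which is within $1/4$ of $np\bigl(\frac12+\gamma+\gamma1_{S'}(j)\bigr)$.

Resampling one observation changes $V_j$ by at most $2$, and changes it at all with probability at most $4p$. The Efron--Stein inequality therefore gives $\mathrm{Var}(V_j)\le8np$. Also, $|\hat\theta_j-V_j/(np)|\le|\hat P_X(j)/p-1|$, since $\hat\theta_j\in[0,1]$. Combining these bounds,
\begin{align*}
\E\Bigl|\hat\theta_j-\frac12-\gamma-\gamma1_{S'}(j)\Bigr|\le\frac5{\sqrt{np}} .
\end{align*}
By \eqref{eq:snr} and Markov's inequality, with probability at least $3/4$ the empirical distribution satisfies \eqref{eq:close} for the set $S'$ and $\theta=\frac12+\gamma$.

We have $P_X(0)\ge3/4$ and $P(0,y_*)-P_X(\cX_*)\ge1/4$, and $n$ is large by \eqref{eq:snr}. So, with probability at least $3/4$, the empirical distribution is a star with $\hat\theta_*\le1/2$. The output $\hat\bPhi$ has zero error for the empirical distribution. On both events, Lemma~\ref{lem:star} thus shows that it selects $S'$, and hence not $S$. Therefore $\P\{\cL(\hat\bPhi)>\eps\}\ge1/2>\delta$.

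\subsection{Proof of (iii)}

Let $z=m/(k+t)\ge C_0$ and $L=\lceil2\log z\rceil\asymp\ell$.

\emph{Step 1: Two priors.} We use the duality and the change of measure of Wu and Yang \cite{WY}. No polynomial $Q$ of degree at most $L$ approximates $1/(1+v)$ on $[1,33L^2]$ with uniform error below $1/16$. Otherwise $|Q|\le1$ there, so Markov's polynomial inequality gives $|Q'|\le2L^2/(33L^2-1)\le1/16$. Then $|Q(1)-Q(3)|\le1/8$, whereas $1/(1+v)$ drops by $1/4$ between these points.

Among pairs of laws on a compact interval with equal moments up to order $L$, the largest difference between the means of a continuous function is twice its best approximation error of degree $L$ \cite[Appendix~E]{WY}. So there are laws $\lambda_0,\lambda_1$ on $[1,33L^2]$ with equal moments up to order $L$ and $\int(1+v)^{-1}\,d(\lambda_0-\lambda_1)\ge1/8$. Let $\lambda_i'$ be $v^{-1}\lambda_i(dv)$, completed to a probability law by an atom at $0$. Then $\lambda_i'$ has mean $1$, and $\int(1+v)^{-1}d\lambda_i'=1-\int(1+v)^{-1}d\lambda_i$.

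Finally, set $\nu_i=\frac34\lambda_i'+\frac14\lambda_{1-i}'$. These laws on $[0,33L^2]$ have mean $1$ and equal moments up to order $L$, and they satisfy
\begin{align*}
\frac13\nu_0\le\nu_1\le3\nu_0,\qquad\Delta:=\int\frac{d(\nu_1-\nu_0)}{1+v}\in\Bigl[\frac1{16},1\Bigr].
\end{align*}

\emph{Step 2: A random star.} Let $s=2k+2$, $b=\lfloor m/(2s)\rfloor$, $\gamma=32\eps/k\le1/96$ and $\omega=2p\gamma/(b\Delta)$. Then $\omega\asymp p\eps/m$ and $b\omega\le p/3$. Assign to each $j\in[s]$ its own set $\cY_j$ of $b$ symbols and one further symbol $y_j$. Given $S$, draw independent variables $\xi_y\sim\nu_{1_S(j)}$ for $y\in\cY_j$, and define a measure $\mu$ by
\begin{gather*}
\mu(j,y)=\omega,\quad\mu(0,y)=\omega\xi_y\quad(y\in\cY_j),\qquad\mu(j,y_j)=\mu(0,y_j)=2p-b\omega,\\
\mu(x,y_*)=2p\quad(x\in\cX_*),\qquad\mu(0,y_*)=\frac34 .
\end{gather*}
Let $P$ be $\mu$ divided by its total mass. The symbols $x\ne0$ have total $\mu$-mass at most $1/2$, so $P$ is a star with $\theta_*\le2/5$ and
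\begin{align*}
\theta_j=\frac12+\frac\omega{2p}\sum_{y\in\cY_j}\Bigl(\frac1{1+\xi_y}-\frac12\Bigr).
\end{align*}
Thus $\E\theta_j=\theta+\gamma1_S(j)$ for a number $\theta\in[5/12,7/12]$.

Call $\mu$ \emph{good} if $\sum_y\xi_y\le2sb$ and \eqref{eq:close} holds. By Hoeffding's inequality, the first condition fails with probability at most $e^{-cm/L^4}$. For the second, note that $\omega/(2p)\le16\gamma/b$. Hoeffding's inequality and a union bound over the $2^s$ sign patterns bound its failure probability by $2^se^{-ck^2b/s}\le2^se^{-cm/64}$. For large $C_0$, these two probabilities sum to at most $\delta$.

A good $\mu$ has total mass at most $\frac12+\frac34+2sp+2sb\omega\le2$, so that $P\in\cP_X(p)$. For such $P$, Lemma~\ref{lem:star} shows that any output with error at most $\eps$ selects $S$.

\emph{Step 3: The testing problem.} Let
\begin{align*}
n=\Bigl\lfloor\frac1{2640\,\omega L}\Bigr\rfloor\asymp\frac m{p\eps\ell}.
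\end{align*}
Since $p\eps\le1$ and $m/L\ge tz/L$, we have $n\ge2t$ for large $C_0$. Given $\mu$, draw independent Poisson counts with means $4n\mu(x,y)$, and let $\Q_S$ be their unconditional law. The total count has conditional mean at least $3n$, so it is below $n$ with probability at most $e^{-2n/3}\le\delta$. Otherwise, the first $n$ observations in a random order are i.i.d. from $P$, given $\mu$. A rule that meets the $(\eps,\delta)$ guarantee with $n$ samples would therefore select $S$ with $\Q_S$-probability at least $1-3\delta$, for every $S$.

Under $\Q_S$ the counts are independent, and only those of the pairs $(0,y)$ with $y\in\bigcup_j\cY_j$ have laws depending on $S$. Each of them follows one of two Poisson mixtures $Q_0,Q_1$. The random Poisson means $4n\omega\xi_y$ are at most $L/20$ and have equal moments up to order $L$. Expanding $e^{-\lambda}\lambda^j/j!=\sum_{i\ge j}(-1)^{i-j}\binom ij\lambda^i/i!$ and summing over $j$ gives
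\begin{align*}
\|Q_0-Q_1\|_1\le\sum_{i>L}\frac{(L/10)^i}{i!}\le\sum_{i>L}\Bigl(\frac e{10}\Bigr)^i\le3^{-L}.
\end{align*}
The ratio $Q_1/Q_0$ lies in $[1/3,3]$, so both $\chi^2$-divergences are at most $2\|Q_0-Q_1\|_1$. Hence
\begin{align*}
D(\Q_S\|\Q_{S'})\le2m\,3^{-L}\le\frac{2(k+t)}{z}\le c_1(k+t)
\end{align*}
for large $C_0$. By Lemma~\ref{lem:test}, no such rule exists.

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Since the marginals are positive and $\sigma_k>\sigma_{k+1}$, the projection onto the top $k$ eigenvectors of $\bA$ is a smooth function of the distribution near $P$. Let $\bGam_n=(\hat P-P)/\sqrt P$. The second-order expansion in \cite[Lemma~1]{HX} gives
\begin{align}\label{eq:taylor}
\cL(\hat\bPhi)=\bGam_n^\T\bG_k\bGam_n+O(\|\bGam_n\|^3),
\end{align}
where the implied constant depends on $P$.

To see that $\alpha_k>0$, take the unit vector $\Gamma(x,y)=\sqrt{P_{Y|X}(y|x)}\,\phi_1(x)$. Along this direction, the derivative of $\vu$ is $\vphi_1/2$. Differentiating $\bA\vu=0$ gives $\dot\bA\vu=-\sigma_1^2\vphi_1/2$. With $\vphi_d=\vu$, the term $(i,j)=(1,d)$ of \eqref{eq:G} shows that $\alpha_k\ge\sigma_1^2/4$. In particular, $W=\bm g^\T\bG_k\bm g$ has a continuous distribution function that increases strictly on $[0,\infty)$.

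The upper bound in \eqref{eq:quant} follows from $\frob{\bG_k}^2\le\alpha_k\tau_k$ and the inequality $\P\{W>\tau_k+2\frob{\bG_k}\sqrt t+2\alpha_kt\}\le e^{-t}$ of \cite[Lemma~1]{LM}. Since $W$ dominates $\alpha_k\chi_1^2$, we have $q_k(\delta)\gtrsim\alpha_kt$, and $q_k(\delta)\sim2\alpha_kt$ as $\delta\to0$. Since $\sqrt W$ is a $\sqrt{\alpha_k}$-Lipschitz function of $\bm g$, Gaussian concentration gives $\tau_k\lesssim q_k(1/2)+\alpha_k\lesssim q_k(\delta)$. This proves \eqref{eq:quant}.

The vector $\bGam_n$ is an average of bounded, centered i.i.d. vectors with identity covariance on the orthogonal complement of $\sqrt P$. By the central limit theorem and \eqref{eq:taylor},
\begin{align}\label{eq:clt}
n\cL(\hat\bPhi)\to W\quad\text{in distribution}.
\end{align}
If $\eps\to0$ and $n\eps\to\infty$, then $\bGam_n/\sqrt\eps$ satisfies a large deviation principle on that subspace, with speed $n\eps$ and rate function $\frac12\|\cdot\|^2$ \cite[Theorem~3.7.1]{DZ}. Fix $\eta>0$ and a unit top eigenvector $\bm w$ of $\bG_k$. By \eqref{eq:taylor}, for small $\eps$ the event $\cL(\hat\bPhi)>\eps$ implies $\|\bGam_n\|^2\ge\eps/(\alpha_k+\eta)$. Conversely, it occurs whenever $\bGam_n/\sqrt\eps$ lies in a sufficiently small fixed ball around $\sqrt{(1+\eta)/\alpha_k}\,\bm w$. Letting $\eta\to0$, we obtain
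\begin{align}\label{eq:mdp}
\log\P\{\cL(\hat\bPhi)>\eps\}\sim-\frac{n\eps}{2\alpha_k}\qquad(\eps\to0,\ n\eps\to\infty).
\end{align}

Suppose that \eqref{eq:exact} fails. Then there are $\eta\in(0,1)$ and sequences $\eps_j\to0$, $\delta_j\to\delta_\infty\in[0,1/2]$ and $n_j\to\infty$ along which one of the following holds:
\begin{align*}
&n_j\eps_j\ge(1+\eta)q_k(\delta_j)&&\text{and}&&\P\{\cL(\hat\bPhi)>\eps_j\}>\delta_j,\\
&n_j=\lceil(1-\eta)q_k(\delta_j)/\eps_j\rceil&&\text{and}&&\P\{\cL(\hat\bPhi)>\eps_j\}\le\delta_j .
\end{align*}
If $\delta_\infty>0$, both alternatives contradict \eqref{eq:clt}, because
\begin{align*}
\P\{W>(1+\eta)q_k(\delta_\infty)\}<\delta_\infty<\P\{W>(1-\eta)q_k(\delta_\infty)\}.
\end{align*}
If $\delta_\infty=0$, both contradict \eqref{eq:mdp}, because $q_k(\delta_j)\sim2\alpha_k\log(1/\delta_j)$. This proves \eqref{eq:exact}.

\end{document}
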